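\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1.}\ }
\newenvironment{pf}{\par\noindent\textit{Proof:}\ }{\quad$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Clifford Codes with Arbitrary Index Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Klappenecker and R\"otteler proved that a Clifford code is a
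stabilizer code if the index group is abelian. They later asked whether
tensor products of other error groups yield Clifford codes that outperform
all stabilizer codes. We show that they do not. For arbitrary error groups on
the tensor factors, every Clifford code is a stabilizer code for generalized
Pauli matrices after a change of basis in each factor. If its distance is at
least two, then it is also a stabilizer code for the given error group. The
parameters of pure Clifford codes are attained over finite fields. Finally, we
show that the first two results fail, at every distance, if Clifford codes are
generalized to subgroups that are not normal.
\end{abstract}

\section{Introduction}
A stabilizer code \cite{gottesman96,calderbank98,ashikhmin01} is a joint
eigenspace of an abelian normal subgroup of an error group.
Knill~\cite{knill96} proposed to admit any normal subgroup and to use its
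homogeneous components as codes. The hope was that these \emph{Clifford
codes} would have better parameters.

Klappenecker and R\"otteler~\cite{kr2} showed that nothing is gained if the
index group, the quotient of the error group by its center, is abelian. For
nonabelian index groups, there are Clifford codes that cannot be defined by an
abelian normal subgroup~\cite{krbook}. Criteria that recognize these
\emph{true} Clifford codes were given in \cite{krremarks,nicolas,eidesen}, and
infinite families are known~\cite{eidesen}. The construction has been extended
to subsystem codes~\cite{sarvepalli} and, recently, to hybrid
codes~\cite{ekn}.

These results do not say whether a true Clifford code can be better than every
stabilizer code. The question is singled out in~\cite{krremarks} as one of the
main open problems of the theory, and it is suggested there to look among the
normal subgroups of tensor powers of an error group. A related question for
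qubits has been studied by Omland~\cite{omland}. He shows that a joint
eigenspace of \emph{commuting} product unitaries with distance at least two is
a stabilizer code in suitable local bases, while joint eigenspaces of
noncommuting product unitaries can be larger than all stabilizer codes of the
same length and distance.

In this note we answer the question of~\cite{krremarks} in the negative,
without any assumption on the index groups or on the dimensions of the tensor
factors. We first show that every true Clifford code has distance one
(Theorem~\ref{th:detect}). Our main result, Theorem~\ref{th:main}, needs no
assumption on the distance either: the algebra spanned by a normal subgroup is
always spanned by tensor products of generalized Pauli matrices, taken in
suitable local bases. This also covers Clifford subsystem codes. For pure
codes, the Pauli matrices can be replaced by those of finite fields without
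changing the parameters (Theorem~\ref{th:fields}). Lastly, we consider the
wider class of Eidesen~\cite{eidesen}, which does not require a normal
subgroup, and find in it codes of arbitrarily large distance that are not
stabilizer codes in any local bases (Theorem~\ref{th:induced}).

\section{Clifford Codes}\label{sec:codes}
It is convenient to have all phases available. Let $\T$ denote the group of
unitary scalar operators. By a \emph{matrix group} we mean a group of unitary
operators on a finite-dimensional Hilbert space that contains $\T$ as a
subgroup of finite index. Such a group is the product of $\T$ and the finite
group of its elements of determinant one, so the character theory of finite
groups applies to it. We write $[g,h]=g^{-1}h^{-1}gh$, and $Z(G)$ for the
center of~$G$.

An \emph{error group} is an irreducible matrix group $E$, and $E/\T$ is its
\emph{index group}. An abstract error group in the sense of \cite{kr1,kr2}
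becomes an error group when $\T$ is adjoined to its representing matrices.
Adjoining $\T$ to a normal subgroup changes neither its homogeneous components
nor the eigenspaces of its center, so our results apply to abstract error
groups. We will not need their defining property that the order of the index
group is the square of the dimension.

We consider a system $H=H_1\otimes\cdots\otimes H_n$ of $n$ sites with an
error group $E_i$ on each $H_i$. The errors of the system form the error group
$$E=E_1\otimes\cdots\otimes E_n=\{g_1\otimes\cdots\otimes g_n \mid g_i\in E_i\}.$$
We identify $E_i$ with the normal subgroup of $E$ that acts on site $i$ alone.

Let $\T\le N\trianglelefteq E$. A \emph{Clifford code} with respect to $N$ is
a homogeneous component $Q$ of the $N$-module $H$. Equivalently, $Q$ is the
image of a primitive idempotent of the center of the algebra $\spn N$. By
Clifford's theorem \cite[Chap.~V, \S17]{huppert}, $H$ is the orthogonal sum of
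the distinct spaces $gQ$, $g\in E$, and these are the homogeneous components.
If $N$ can be chosen abelian, then $Q$ is a \emph{stabilizer code for $E$}.

Let $P$ be the orthogonal projector onto a code $Q$. An operator $a$ is
\emph{detectable} if $PaP\in\C P$. The code has \emph{distance at least $d$}
if all operators supported on fewer than $d$ sites are detectable. If moreover
$\dim Q=K$ and $\dim H_i=q$ for all $i$, then $Q$ is an $((n,K,d))_q$ code. It
is \emph{pure} if $PaP=0$ for all traceless operators supported on fewer than
$d$ sites.

We call an error group $W$ with abelian index group a \emph{Pauli group}, and
recall some standard facts about such groups~\cite{weyl}. The commutator
defines an alternating pairing on $W/\T$, which is nondegenerate by Schur's
lemma. Lifting a symplectic basis, one finds that $W$ is generated, in a
suitable orthonormal basis, by $\T$ and the shift and clock matrices on the
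factors of a product $\C^{m_1}\otimes\cdots\otimes\C^{m_r}$. A nonscalar
element of $W$ is conjugate to a different multiple of itself, hence is
traceless. Representatives of $W/\T$ form a basis of the full matrix algebra,
and they are eigenvectors for conjugation by $W$ with pairwise distinct
characters. Consequently:
\begin{itemize}
\item[(P)] A space of operators is spanned by elements of $W$ if and only if
it is invariant under conjugation by~$W$.
\end{itemize}
Tensor products of Pauli groups are Pauli groups, and every subgroup of a
Pauli group that contains $\T$ is normal.

\section{Error Detection}
We begin with the comparison made in \cite{kr2,krremarks}, in which the error
group is kept fixed. An abelian index group forces the commutator subgroup
$[N,E]$ to consist of scalars. The next lemma shows that it suffices for these
commutators to be scalars \emph{on the code}. It contains the main theorem
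of~\cite{kr2}, and its second step adapts the computation of the support of a
character from that paper.

\begin{lemma}\label{lem:scalar}
Let $Q$ be a Clifford code with respect to $N\trianglelefteq E$. If $[N,E]$
acts on $Q$ by scalars, then $Q$ is a joint eigenspace of $Z(N)$.
\end{lemma}
\begin{pf}
Let $S$ be the group of all elements of $N$ that act on $Q$ as scalars, and
let $\lambda$ be the resulting linear character of~$S$.

\step1 We show that $S=Z(N)$. Since $[N,E]\le S\le N$, the group $S$ is normal
in $E$. It therefore acts by scalars on every component $gQ$. These components
are $N$-invariant and span $H$, so $S\le Z(N)$. Conversely, $Q$ is a
homogeneous $N$-module, so by Schur's lemma any element of $N$ that commutes
with $N$ on $Q$ lies in~$S$.

\step2 The $\lambda$-eigenspace $Q'$ of $S$ is an $N$-module containing $Q$.
Let $\chi$ be the character of any irreducible submodule of $Q'$, and let
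$x\in N-S$. By the last sentence of Step~1, there is $y\in N$ with
$\lambda([x,y])\ne1$. From
$$\chi(x)=\chi(y^{-1}xy)=\chi(x[x,y])=\lambda([x,y])\,\chi(x)$$
we get $\chi(x)=0$. On $S$ we have $\chi=\chi(1)\lambda$. Thus the characters
of all irreducible submodules of $Q'$ are proportional, hence equal. So $Q'$
is homogeneous, and $Q'=Q$.
\end{pf}

In a composite system, the hypothesis of the lemma follows from the detection
of single errors.

\begin{theorem}\label{th:detect}
Let $E=E_1\otimes\cdots\otimes E_n$ with arbitrary error groups $E_i$. A
Clifford code with respect to $N\trianglelefteq E$ that has distance at least
two is a joint eigenspace of $Z(N)$. In particular, it is a stabilizer code
for~$E$.
\end{theorem}
\begin{pf}
The group $N_i=N\cap E_i$ is normal in $E$. Its elements map the code to
itself and are detectable, so they act on the code as scalars. We have
$[N,E_i]\le N_i$, because $N$ and $E_i$ are both normal. As the $E_i$ generate
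$E$, it follows that $[N,E]\le N_1\cdots N_n$. Now Lemma~\ref{lem:scalar}
applies.
\end{pf}

\section{Automorphisms}
Theorem~\ref{th:detect} leaves two possibilities open. Abelian normal
subgroups of unusual error groups might define better codes than Pauli
matrices do. Also, subsystem codes might profit from nonabelian index groups,
since a good subsystem code can sit inside a Clifford code of distance one. To
exclude both, we will replace the error group on each site by a Pauli group.
This section deals with a single site.

Our first task is to recognize the subgroups of Pauli groups.

\begin{lemma}\label{lem:extend}
Let $M$ be a matrix group on a space $U$. If $M/\T$ is abelian and all
nonscalar elements of $M$ are traceless, then $M$ is contained in a Pauli
group on~$U$.
\end{lemma}
\begin{pf}
Representatives of $M/\T$ are orthogonal for the trace inner product, so
$|M/\T|\le(\dim U)^2$. We may thus assume that $M$ is maximal among the groups
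that satisfy the hypothesis.

Suppose that $Z=Z(M)$ is larger than $\T$. Choose a linear character $\beta$
of $M/\T$ whose restriction to $Z$ has order $r>1$. The representations
$x\mapsto x$ and $x\mapsto\beta(x)x$ of $M$ have the same character, so there
is a unitary $u$ with
$$uxu^{-1}=\beta(x)x\qquad\mbox{for all } x\in M.$$
The commutator pairing is nondegenerate on $M/Z$, and $\beta^r$ is trivial on
$Z$. Hence some $m\in M$ satisfies $mxm^{-1}=\beta(x)^rx$ for all $x\in M$.
Taking $x=m$ gives $\beta(m)^r=1$. Since $\beta(Z)$ consists of all $r$th
roots of unity, we can multiply $m$ by an element of $Z$ to achieve
$\beta(m)=1$. Then $c=u^rm^{-1}$ commutes with $u$ and with $M$. Dividing $u$
by an $r$th root of $c$ that is a polynomial in $c$, we achieve $u^r=m$.

Now $\bigcup_{0\le j<r}u^jM$ is a matrix group that is abelian modulo $\T$.
For $0<j<r$, conjugation by a suitable element of $Z$ multiplies all elements
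of $u^jM$ by a scalar different from $1$. These elements are therefore
traceless and lie outside $M$, which contradicts maximality.

Thus $Z(M)=\T$, and the algebra $\spn M$ has a trivial center. We can write
$U=U'\otimes U''$ such that $\spn M=\End(U')\otimes I$. Adjoining the shift
and clock matrices on $U''$ to $M$ yields a Pauli group.
\end{pf}

Recall that a finite-dimensional $C^*$-algebra is a direct sum of full matrix
algebras, its \emph{blocks}. A group of $*$-automorphisms of such an algebra
is called \emph{ergodic} if it fixes only the scalars. We show next that an
ergodic group can be exchanged for an abelian one without losing its center.

\begin{lemma}\label{lem:ergodic}
Let $G$ be a finite ergodic group of $*$-automorphisms of a finite-dimensional
$C^*$-algebra $\cC$. Then $B=Z(G)$ is contained in a finite abelian ergodic
group of $*$-automorphisms of~$\cC$.
\end{lemma}
\begin{pf}
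We construct the group on one block, then on the $B$-orbit of this block, and
then on~$\cC$.

\step1 By ergodicity, $G$ permutes the blocks transitively. Fix a block
$\cC_0=\End(U_0)$, with stabilizers $G_0$ in $G$ and $B_0$ in $B$. If $G_0$
fixes $c\in\cC_0$, then $G$ fixes $\sum_{g\in G/G_0}g(c)$, so $G_0$ is ergodic
on $\cC_0$. Let $F$ and $M$ be the groups of unitaries on $U_0$ that implement
elements of $G_0$ and of $B_0$, respectively. Then $F$ is irreducible and
$[M,F]\le\T$. A nonscalar element of $M$ fails to commute with some element of
$F$, and so it is traceless. By Lemma~\ref{lem:extend}, $M$ lies in a Pauli
group. The latter induces on $\cC_0$ a finite abelian ergodic group $A_0$ that
commutes with~$B_0$.

\step2 Put $\cC_1=\sum_{b\in B}b(\cC_0)$. Extend each $a\in A_0$ to $\cC_1$ by
$$a(b(c))=b(a(c)),\qquad b\in B,\ c\in\cC_0.$$
This is well defined, since $a$ commutes with $B_0$ on $\cC_0$. The extended
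maps commute with each other and with $B$. Together with the restriction of
$B$ to $\cC_1$, they generate a finite abelian group $A_1$. An element of
$\cC_1$ fixed by $A_1$ is scalar in each block, and these scalars agree
because $B$ is transitive on the blocks of $\cC_1$. So $A_1$ is ergodic
on~$\cC_1$.

\step3 The group $G$ permutes the $B$-orbits of blocks transitively. Hence
$\cC=g_1(\cC_1)\oplus\cdots\oplus g_r(\cC_1)$ for suitable $g_j\in G$.
Identify $\cC$ with $\cC_1^{\,r}$ by $(c_j)\mapsto\sum_j g_j(c_j)$. Since $B$
commutes with the $g_j$, it acts diagonally on $\cC_1^{\,r}$. The diagonal
action of $A_1$ and the cyclic shift of the $r$ summands generate the required
group.
\end{pf}

We can now carry out the replacement on one site. The first step of the proof
uses the classical fact that an ergodic abelian group has unitary
eigenvectors~\cite{opt}.

\begin{lemma}[Replacement Lemma]\label{lem:key}
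Let $F$ be an error group on $U$, and let $\T\le L\trianglelefteq F$. There is
a Pauli group $W$ on $U$ such that, for every coset $xL$ in the center of
$F/L$, the space $\spn(xL)$ is spanned by elements of~$W$.
\end{lemma}
\begin{pf}
Let $\cC$ be the commutant of $L$ in $\End(U)$. The group $F$ acts on $\cC$ by
$\alpha_g(c)=gcg^{-1}$. This action factors through $F/L$ and is ergodic by
Schur's lemma. Lemma~\ref{lem:ergodic} provides a finite abelian ergodic group
$A$ on $\cC$ that contains $\alpha_x$ whenever $xL$ is central in~$F/L$.

\step1 The algebra $\cC$ is spanned by common eigenvectors of $A$. If $c$ and
$c'$ are eigenvectors for the same character, then $c^*c$ and $c^*c'$ are
fixed by $A$, hence scalar. So each nonzero eigenspace is spanned by a single
unitary. The unitary eigenvectors form a matrix group $M$ that spans $\cC$,
and $M/\T$ embeds into the character group of~$A$.

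\step2 On each block of $\cC$, the trace of $\End(U)$ is a multiple of the
matrix trace of that block. The multiples agree, because conjugation by $F$
permutes the blocks transitively. Therefore every $*$-automorphism of $\cC$
preserves the trace. A nonscalar element of $M$ belongs to a nontrivial
character of $A$, so it is traceless. By Lemma~\ref{lem:extend}, $M$ lies in a
Pauli group~$W$.

\step3 Let $xL$ be central in $F/L$. Since $\alpha_x\in A$, there are scalars
$\beta(m)$ with $xmx^{-1}=\beta(m)m$ for $m\in M$. By the double commutant
theorem, an operator $y$ lies in $\spn(xL)$ if and only if $x^{-1}y$ commutes
with $M$. This means that
$$\spn(xL)=\{y\in\End(U)\mid ym=\beta(m)\,my\ \mbox{ for all } m\in M\}.$$
Conjugation by an element of $W$ multiplies each $m\in M$ by a scalar, so it
preserves the space on the right. The claim follows from~(P).
\end{pf}

\section{Arbitrary Index Groups}
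An element of a normal subgroup $N$ has tensor factors that are central modulo
the single-site parts of $N$. The Replacement Lemma can therefore be applied
at all sites at once, and this gives our main result.

\begin{theorem}\label{th:main}
Let $E=E_1\otimes\cdots\otimes E_n$ with arbitrary error groups $E_i$, and let
$\T\le N\trianglelefteq E$. There are Pauli groups $W_i$ on $H_i$ and a
subgroup $M$ of $W=W_1\otimes\cdots\otimes W_n$ such that
$$\spn N=\spn M.$$
The Clifford codes with respect to $N$ are precisely the nonzero joint
eigenspaces of $Z(M)$. In particular, they are stabilizer codes for~$W$.
\end{theorem}
\begin{pf}
Put $N_i=N\cap E_i$, and let $W_i$ be the Pauli group that
Lemma~\ref{lem:key} assigns to $N_i\trianglelefteq E_i$.

\step1 Let $x=x_1\otimes\cdots\otimes x_n\in N$. For $g\in E_i$ we have
$[x_i,g]=[x,g]\in N_i$, so $x_iN_i$ is central in $E_i/N_i$. Hence
$$\spn(xN_1\cdots N_n)=\spn(x_1N_1)\otimes\cdots\otimes\spn(x_nN_n)$$
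is spanned by elements of $W$. As $N$ is the union of the cosets
$xN_1\cdots N_n$, the same holds for $\spn N$. The set $M=W\cap\spn N$ is
closed under products and adjoints. It is thus a group, and $\spn M=\spn N$.

\step2 Representatives of $M/\T$ form a basis of $\spn M$ and are eigenvectors
for conjugation by $M$. The center of $\spn N=\spn M$ is therefore
$\spn Z(M)$. Its primitive idempotents are the projectors onto the joint
eigenspaces of $Z(M)$, and their images are by definition the Clifford codes
with respect to~$N$.
\end{pf}

The theorem changes neither the code space nor the division into sites. Hence
a Clifford code cannot surpass the stabilizer codes for Pauli groups in any
measure that is invariant under local changes of basis. Such measures include
the dimension, the distance, the weight enumerators, the correctable erasure
patterns, and the optimal fidelity on the depolarizing channel.

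A Clifford subsystem code~\cite{sarvepalli} is a Clifford code together with
the factorization $Q=Q'\otimes Q''$ in which $\spn N$ acts as
$I\otimes\End(Q'')$. This factorization depends only on $\spn N$. So every
Clifford subsystem code is a stabilizer subsystem code, with the Pauli
operators in $M$ as gauge group. The Clifford subspace codes of~\cite{ekn} are
covered as well. They are modules of a normal subgroup that induce the
irreducible module $H$, and are therefore homogeneous components.

\section{Finite Fields}
The Pauli groups in Theorem~\ref{th:main} may involve shift and clock matrices
of order $4$, $8$, $9$, and so on. We now compare the resulting codes with the
additive stabilizer codes over finite fields \cite{ashikhmin01,ketkar}. Nadella
and Klappenecker~\cite{nadella} showed that a free code over a finite chain
ring has no larger distance than its reduction to the residue field, and
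free codes over local Frobenius rings are studied in~\cite{glp}. Our codes need
not be free, so we take another route: we transfer them from $\Z$ to the
polynomial ring $\F_p[t]$.

Let $(R,\pi)$ be either $(\Z,p)$ or $(\F_p[t],t)$. A \emph{symplectic module}
of type $(a_1,\dots,a_r)$, $a_j\ge1$, is an $R$-module
$$V=\bigoplus_{j=1}^r(Re_j\oplus Rf_j),\qquad Re_j\cong Rf_j\cong R/\pi^{a_j}R,$$
with the alternating $R$-bilinear form into $R[1/\pi]/R$ for which
$\langle e_j,f_j\rangle=\pi^{-a_j}$ and basis vectors with different indices
are orthogonal. We call any such family $(e_j,f_j)$ a \emph{symplectic basis}.
For a submodule $D$, write $\soc D=\{v\in D\mid\pi v=0\}$. The vectors
$$x_j=\pi^{a_j-1}e_j,\qquad y_j=\pi^{a_j-1}f_j$$
form a basis of $\soc V$ over $\F_p$. Let $V$ and $V'$ be symplectic modules
over $\Z$ and $\F_p[t]$, respectively. An $\F_p$-linear map
$\theta\colon\soc V\to\soc V'$ is a \emph{matching} if $V$ and $V'$ have
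symplectic bases of the same type such that $\theta(x_j)=x_j'$ and
$\theta(y_j)=y_j'$ for all~$j$.

\begin{lemma}\label{lem:transfer}
Let $\theta\colon\soc V\to\soc V'$ be a matching. For every submodule
$S\subseteq S^\perp$ of $V$ there is a submodule $S'\subseteq S'^\perp$ of $V'$
with $|S'|=|S|$ and $\soc S'^\perp=\theta(\soc S^\perp)$.
\end{lemma}
\begin{pf}
We use induction on $|S|$. If $S=0$, take $S'=0$. Otherwise choose a nonzero
$s\in\soc S$.

\step1 We change both bases, keeping them matched by $\theta$, so that
$s=x_1$. A matrix in $\mathrm{SL}_2(\Z)$ can be applied to the $j$th pair of
both bases, and it acts on $(x_j,y_j)$ and $(x_j',y_j')$ in the same way. Thus
we can achieve $s=\sum_{j\in J}x_j$ for some set $J$. Renumber so that
$1\in J$ and $a_1\le a_j$ for all $j\in J$. For $j\in J-\{1\}$, the
substitution
$$e_1\mapsto e_1+\pi^{a_j-a_1}e_j,\qquad f_j\mapsto f_j-f_1$$
gives a new symplectic basis of the same type, over either ring. It replaces
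$x_1$ by $x_1+x_j$, it replaces $y_j$ by $y_j-y_1$ in case $a_j=a_1$, and it
leaves the basis of the socle unchanged otherwise. Carrying it out in both
modules for all $j\in J-\{1\}$, we obtain $s=x_1$. Put $s'=\theta(s)=x_1'$.

\step2 The module $\bar V=s^\perp/Rs$ is symplectic. A basis of type
$(a_1-1,a_2,\dots,a_r)$ is obtained by replacing $(e_1,f_1)$ by
$(e_1,\pi f_1)$, where this pair is omitted if $a_1=1$. The same holds for
$\bar V'=s'^\perp/Rs'$. Let $\bar\theta$ be the matching of these two bases.
The space $X=\soc s^\perp$ is spanned by all $x_j$ and $y_j$, except for $y_1$
if $a_1=1$. Inspection of these vectors shows that $\theta(X)=\soc s'^\perp$
and
\begin{equation}\label{eq:compat}
\bar\theta(\bar v)=\overline{\theta(v)}\qquad\mbox{for all }v\in X,
\end{equation}
where the bars on vectors denote residue classes.

\step3 Apply the induction hypothesis to $\bar S=S/Rs$ and $\bar\theta$, and
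let $S'\subseteq s'^\perp$ be the preimage of the resulting module $\bar S'$.
Then $S'\subseteq S'^\perp$ and $|S'|=|S|$. The module $S^\perp$ is the
preimage of $\bar S^\perp$ in $s^\perp$, so
$\soc S^\perp=\{v\in X\mid\bar v\in\soc\bar S^\perp\}$. The analogous formula
holds in $V'$, and (\ref{eq:compat}) gives
$\soc S'^\perp=\theta(\soc S^\perp)$.
\end{pf}

The lemma is sufficient for pure codes, because the minimum weight of a module
is attained in its socle.

\begin{theorem}\label{th:fields}
Let $q=\prod_pq_p$ be the factorization of $q$ into powers of distinct primes.
If a pure $((n,K,d))_q$ Clifford code exists for some error groups
$E_1,\dots,E_n$, then there are pure $((n,K_p,d))_{q_p}$ stabilizer codes over
the fields $\F_{q_p}$ with $\prod_pK_p=K$. Their tensor product is again a
pure $((n,K,d))_q$ code.
\end{theorem}
\begin{pf}
By Theorem~\ref{th:main}, the code is a joint eigenspace of an abelian group
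$Z(M)\le W$. The group $V=W/\T$ is the orthogonal sum of the groups
$V_i=W_i/\T$ of order $q^2$, and $S=Z(M)/\T$ satisfies $S\subseteq S^\perp$.
Taking the trace of the projector $P$ gives $K=q^n/|S|$. For $g\in W$, we have
$PgP\neq0$ exactly when $g$ commutes with $Z(M)$. Purity thus means that every
nonzero vector of $S^\perp$ has weight at least $d$, the weight being the
number of nonzero components in $V_1\oplus\cdots\oplus V_n$.

The groups $V_i$, $S$ and $S^\perp$ are the direct sums of their primary
parts, so we may assume that $q=p^m$. Each $V_i$ is then a symplectic module
over $\Z$, if we identify the roots of unity of $p$-power order with
$\Z[1/p]/\Z$. Indeed, an element $e$ of maximal order $p^a$ has a partner $f$
with $\langle e,f\rangle=p^{-a}$, and the subgroup they generate splits off
orthogonally. Let $V_i'$ be the symplectic $\F_p[t]$-module of the same type,
and put $V'=\bigoplus_iV_i'$. Matching the bases site by site gives a matching
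$\theta$ that preserves weights. Let $S'$ be as in Lemma~\ref{lem:transfer}.
Every nonzero $v\in S'^\perp$ has a nonzero multiple $t^jv$ in
$\soc S'^\perp=\theta(\soc S^\perp)$. Hence $v$ has weight at least~$d$.

Let $b(v,w)$ be the coefficient of $t^{-1}$ in $\langle v,w\rangle$. This is
an alternating $\F_p$-bilinear form. Since $b(v,t^jw)$ is the coefficient of
$t^{-1-j}$, a submodule has the same orthogonal space for both forms. In
particular, $b$ is nondegenerate on the $2m$-dimensional $\F_p$-space $V_i'$,
which is therefore isometric to $\F_q^2$ with the trace-symplectic form. So
$S'$ is a self-orthogonal additive code in $\F_q^{2n}$ of size $q^n/K$, whose
dual has minimum symplectic weight at least $d$. Such a code defines a pure
$((n,K,d))_q$ stabilizer code over $\F_q$ \cite{ashikhmin01,ketkar}.
\end{pf}

If $q$ is squarefree, then purity is not needed. In that case the primary
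parts of $V_i$ are the groups $\F_p^2$, and Theorem~\ref{th:main} exhibits the
Clifford code itself as a tensor product of stabilizer codes over prime
fields.

\section{Induced Codes}
Call a nonzero subspace $Q$ of $H$ an \emph{induced code} for $E$ if each
$gQ$, $g\in E$, is either equal or orthogonal to $Q$. The $E$-module $H$ is
then induced from the action on $Q$ of the subgroup $\{g\mid gQ=Q\}$, so $Q$
is a Clifford code in the wider sense of Eidesen~\cite{eidesen}. Every
Clifford code in the sense of Section~\ref{sec:codes} is an induced code. We
show that Theorems \ref{th:detect} and~\ref{th:main} do not extend to the
wider class.

The example uses a cubic phase on a triangle complex, as in the theory of
hypergraph states~\cite{rossi}. Start with the complete graph $K_5$, and glue
an octahedron onto each of its ten triangles. The seven remaining triangles of
each octahedron are called \emph{faces}. A face $\Lambda$ gets the sign
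$\varepsilon(\Lambda)=-1$ if it has exactly one vertex in $K_5$, and the sign
$+1$ otherwise. For an edge $e=jk$, let $L(e)$ be the set of vertices $l$ such
that $jkl$ is a face. This complex has $100$ edges and the following
properties.
\begin{itemize}
\item[(a)] Each $L(e)$ consists of two or three pairwise nonadjacent vertices.
\item[(b)] The signs of the faces containing an edge add up to $0$ or $3$.
\item[(c)] The signs of all faces add up to $10$.
\end{itemize}
Indeed, an edge of $K_5$ lies in three positive faces from different
octahedra. Any other edge lies in two faces of opposite signs, whose third
vertices are antipodal. Each octahedron contributes $3-3+1$ to the sum in~(c).

Fix $d\ge2$, and take $d$ disjoint copies of the complex. Let $D$ be the space
of all vectors $v$ with one coordinate $v_j\in\F_3$ for each vertex $j$. For
every edge $e=jk$, with its endpoints in a fixed order, define a surjective
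linear map $x_e\colon D\to\F_3^3$ by
$$x_e(v)=\Big(v_j,\ v_k,\ \sum_{l\in L(e)}v_l\Big).$$
We attach $3d+1$ sites to each edge, so that $n=100d(3d+1)$. Every site has
the orthonormal basis $\ket x$, $x\in\F_3^3$. Let $\ket v$ be the product
vector that has the factor $\ket{x_e(v)}$ at all sites of $e$. With
$\omega=\exp(2\pi i/3)$, put
$$f(v)=\sum_{\text{faces }jkl}v_jv_kv_l,\qquad\sigma(v)=\sum_jv_j,\qquad
\psi_c=\sum_{\sigma(v)=c}\omega^{f(v)}\ket v .$$
Our code is $Q_d=\spn\{\psi_0,\psi_1,\psi_2\}$.

The error group $E_0$ of a site consists of the operators
$$\ket x\mapsto\zeta\,\omega^{b(w,x)+\ell(x)}\ket{x+w},\qquad
b(w,x)=-x_3(w_1x_2+w_2x_1),$$
where $|\zeta|=1$, $w\in\F_3^3$, and $\ell$ is a linear form. They form a
group, since $b$ is linear in $w$ and quadratic in $x$. Its nonscalar elements
are traceless, and $|E_0/\T|=27^2$. So $E_0$ is irreducible, and it comes from
an abstract error group in the sense of~\cite{kr2}.

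\begin{theorem}\label{th:induced}
The space $Q_d$ is an $((n,3,d))_{27}$ induced code for $E_0^{\otimes n}$. It
is not a Clifford code with respect to a normal subgroup of any product
$E_1\otimes\cdots\otimes E_n$ of error groups. In particular, it is not a
stabilizer code in any local bases.
\end{theorem}
\begin{pf}
Write $Q=Q_d$. The first step proves the first assertion, and the other steps
prove the second.

\step1 Let $w\in D$. In the sum of $b(x_e(w),x_e(v))$ over all edges, a face
$jkl$ contributes the term $-w_jv_kv_l$ twice, through the edges $jk$ and
$jl$. Since $-2=3d+1=1$ in $\F_3$, the sum over all sites equals
$$\sum_{\text{faces }jkl}(w_jv_kv_l+v_jw_kv_l+v_jv_kw_l).$$
This differs from $f(v+w)-f(v)$ by an affine function of $v$. Every linear
form on $D$ is a sum of linear forms in the $x_e(v)$. Hence some
$h_w\in E_0^{\otimes n}$ maps $\omega^{f(v)}\ket v$ to
$\omega^{f(v+w)}\ket{v+w}$ for all $v$, and $h_wQ=Q$.

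Now let $g\in E_0^{\otimes n}$. If the shifts of $g$ at the sites are not the
vectors $x_e(w)$ of some $w\in D$, then $gQ\perp Q$. Otherwise $gh_w^{-1}$
multiplies $\ket v$ by $\zeta\omega^{\ell(v)}$ for a linear form $\ell$ on
$D$. If $\ell$ is a multiple of $\sigma$, then $gQ=Q$. If not, then
$\omega^{\ell}$ sums to zero on each hyperplane $\sigma=c$, so $gQ\perp Q$.
Thus $Q$ is an induced code. Moreover, $g$ can only be undetectable if
$w\ne0$, or if $w=0$ and $\ell=\pm\sigma$. In the first case $g$ acts
nontrivially on all $3d+1$ sites of some edge. In the second case it acts
nontrivially on a site in each of the $d$ copies. As $E_0$ spans all operators
on a site, the distance is at least~$d$.

\step2 Suppose that $Q$ is a Clifford code. By Theorem~\ref{th:main}, it is
the eigenspace, for a character $\lambda$, of an abelian subgroup $S\ge\T$ of
a product $W=\bigotimes_sW_s$ of Pauli groups. Following an idea of
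Rains~\cite{rains}, we determine the form of the $W_s$ from partial traces of
the projector $P$ onto~$Q$.

Let $s\ne s'$ be sites of edges $e$ and $e'$, and trace out all other sites.
These other sites determine $v$, so the result is
$$P_{ss'}\ \propto\ \sum_{v\in D}\ket{x_e(v)}\bra{x_e(v)}\otimes
\ket{x_{e'}(v)}\bra{x_{e'}(v)}.$$
Let $\cA_{ss'}$ be the space of all operators
$\tr_{s'}((I\otimes a)P_{ss'})$ on site $s$. Expanding the diagonal of $a$ in
characters of $\F_3^3$, we see that $\cA_{ss'}$ is spanned by the diagonal
matrices $\omega^{\ell(x)}$ for which the linear form $\ell(x_e(v))$ is also a
linear form in $x_{e'}(v)$.

On the other hand, $P_{ss'}$ is proportional to the sum of
$\lambda(g)^{-1}g_s\otimes g_{s'}$ over the classes $g\in S/\T$ supported on
$s$ and $s'$. Since $\tr_{s'}P_{ss'}$ is scalar, no nonscalar element of $S$
is supported on $s$ alone. The factors $g_{s'}$ in the sum are therefore
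linearly independent, and $\cA_{ss'}$ is spanned by the $g_s$. By (P), it is
invariant under conjugation by~$W_s$.

\step3 For $e=e'$, the space $\cA_{ss'}$ consists of all diagonal matrices.
Hence every $W_s$ consists of monomial matrices. Next, let $j$ be a vertex,
choose a face $jkl$, and put $e=jk$ and $e'=jl$. By (a), the third coordinate
of $x_e$ involves a vertex that does not occur in $x_{e'}$, and vice versa. So
the only linear forms common to $x_e$ and $x_{e'}$ are the multiples of $v_j$.
It follows that $W_s$, for a site $s$ of $e$, permutes the three values of the
coordinate $v_j$. This permutation group is abelian and, by irreducibility,
transitive. It thus consists of the translations of~$\F_3$.

Let $T=\{g\in W\mid gQ=Q\}$. An element of $T$ permutes the vectors $\ket v$
up to phases, and we have just seen that the permutation is a translation of
$D$. Let $D_1$ be the group of the translations that occur. The projector onto
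$\spn\{\ket v\mid v\in D_1\}$ commutes with $T$, hence with $P$. The group $T$
acts irreducibly on $Q$, because $W$ spans $\End(H)$ and $PgP=0$ for
$g\in W-T$. So this projector is a scalar on $Q$. Applying it to
$\psi_0+\psi_1+\psi_2$ shows that $D_1=D$.

\step4 For each vertex $j$, choose $g_j\in T$ that translates by the unit
vector $\delta_j$. Let $\exp(2\pi i\,\varphi_{j,e}(v))$ be the product of the
phases that the factors of $g_j$ at the sites of $e$ contribute on $\ket v$.
The function $\varphi_{j,e}\colon D\to\R/\Z$ depends only on $x_e(v)$. Write
$\Delta_jh(v)=h(v+\delta_j)-h(v)$. The factors of $g_j$ and $g_k$ at each site
commute up to a scalar, so $\Delta_k\varphi_{j,e}-\Delta_j\varphi_{k,e}$ is
constant. Therefore the function
$$\tau_e(j,k,l)=\Delta_l\Delta_k\varphi_{j,e}$$
on $D$ is symmetric in $j,k,l$. In particular, it vanishes unless all three
vertices lie in $e\cup L(e)$. For $e=jk$ and $l\in L(e)$ it does not depend on
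the choice of $l$, and we denote it by~$\tau_e$.

Since $g_j\psi_c$ is a multiple of $\psi_{c+1}$, there is a function
$\eta_j\colon\F_3\to\R/\Z$ with
\begin{equation}\label{eq:phase}
\sum_e\varphi_{j,e}(v)=\tfrac13\Delta_jf(v)+\eta_j(\sigma(v)).
\end{equation}
Taking differences at two vertices from different copies of the complex kills
every term but the last. So the second difference of $\eta_j$ is zero. Now let
$jkl$ be a face, and apply $\Delta_l\Delta_k$ to (\ref{eq:phase}). By (a), the
set $e\cup L(e)$ contains $j$, $k$ and $l$ only if $e$ is an edge of this
face. We obtain
\begin{equation}\label{eq:face}
\tau_{jk}+\tau_{jl}+\tau_{kl}=\tfrac13 .
\end{equation}

\step5 Choose $l'\in L(jk)-\{l\}$. By (a), $l'$ is not adjacent to $l$, so
$\tau_{jl}$ and $\tau_{kl}$ do not depend on $v_{l'}$. By (\ref{eq:face}),
neither does $\tau_{jk}$. But $\tau_{jk}=\Delta_{l'}h$ with
$h=\Delta_k\varphi_{j,jk}$, and therefore
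$$3\tau_{jk}(v)=h(v+3\delta_{l'})-h(v)=0.$$
This holds for every edge. Multiply (\ref{eq:face}) by the sign of the face,
and sum over the faces of one copy. By (b), the left side adds up to $0$. By
(c), the right side adds up to $10/3$, which is not zero in $\R/\Z$. This
contradiction completes the proof.
\end{pf}

\section{Conclusions}
On a composite system with independent error groups at the sites, Knill's
construction produces exactly the stabilizer codes of generalized Pauli
matrices, up to local changes of basis. Nonabelian index groups give new
descriptions of these codes, but no new codes, and true Clifford codes cannot
detect all single errors. This settles the problem posed in~\cite{krremarks}.

Two questions are not decided here. We do not know whether
Theorem~\ref{th:fields} holds for impure codes when $q$ is not squarefree; by
Theorem~\ref{th:main}, this is now a question about abelian index groups
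alone. We also do not know whether induced codes, which by
Theorem~\ref{th:induced} form a strictly larger class, can have better
parameters than stabilizer codes.

\begin{thebibliography}{99}

\bibitem{gottesman96}
D.~Gottesman, ``Class of quantum error-correcting codes saturating the quantum
Hamming bound,'' {\em Phys. Rev. A}, vol.~54, pp. 1862--1868, 1996.

\bibitem{calderbank98}
A.R. Calderbank, E.M. Rains, P.W. Shor, and N.J.A. Sloane, ``Quantum error
correction via codes over GF(4),'' {\em IEEE Trans. Inform. Theory}, vol.~44,
pp. 1369--1387, 1998.

\bibitem{ashikhmin01}
A.~Ashikhmin and E.~Knill, ``Nonbinary quantum stabilizer codes,'' {\em IEEE
Trans. Inform. Theory}, vol.~47, pp. 3065--3072, 2001.

\bibitem{knill96}
E.~Knill, ``Group representations, error bases and quantum codes,''
arXiv:quant-ph/9608049, 1996.

\bibitem{kr2}
A.~Klappenecker and M.~R\"otteler, ``Beyond stabilizer codes II: Clifford
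codes,'' {\em IEEE Trans. Inform. Theory}, vol.~48, pp. 2396--2399, 2002.

\bibitem{krbook}
A.~Klappenecker and M.~R\"otteler, ``Clifford codes,'' in {\em Mathematics of
Quantum Computation}, R.~Brylinski and G.~Chen, Eds., Chapman \& Hall/CRC,
2002, pp. 253--273.

\bibitem{krremarks}
A.~Klappenecker and M.~R\"otteler, ``Remarks on Clifford codes,''
arXiv:quant-ph/0312228; journal version: ``On the structure of nonstabilizer
Clifford codes,'' {\em Quantum Inf. Comput.}, vol.~4, pp. 152--160, 2004.

\bibitem{nicolas}
A.P. Nicol\'as, C.~Mart\'{\i}nez, and M.~Grassl, ``Fully ramified characters
and Clifford codes,'' {\em Comm. Algebra}, vol.~39, 2010.

\bibitem{eidesen}
J.~Eidesen, ``Projective error models: Stabilizer codes, Clifford codes, and
weak stabilizer codes,'' arXiv:2506.01843, 2025.

\bibitem{sarvepalli}
A.~Klappenecker and P.K. Sarvepalli, ``Clifford code constructions of operator
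quantum error correcting codes,'' arXiv:quant-ph/0604161, 2006.

\bibitem{ekn}
J.~Eidesen, D.W. Kribs, and A.~Nemec, ``Hybrid Clifford codes via operator
algebra quantum error correction and projective representation theory,''
arXiv:2606.02531, 2026.

\bibitem{omland}
T.~Omland, ``Quantum codes from noncommuting product checks,''
arXiv:2612.50904, 2026.

\bibitem{kr1}
A.~Klappenecker and M.~R\"otteler, ``Beyond stabilizer codes I: Nice error
bases,'' {\em IEEE Trans. Inform. Theory}, vol.~48, pp. 2392--2395, 2002.

\bibitem{huppert}
B.~Huppert, {\em Endliche Gruppen I}, Springer-Verlag, Berlin, 2nd edition,
1983.

\bibitem{weyl}
H.~Weyl, {\em The Theory of Groups and Quantum Mechanics}, Dover, New York,
1950.

\bibitem{opt}
D.~Olesen, G.K. Pedersen, and M.~Takesaki, ``Ergodic actions of compact
abelian groups,'' {\em J. Operator Theory}, vol.~3, pp. 237--269, 1980.

\bibitem{ketkar}
A.~Ketkar, A.~Klappenecker, S.~Kumar, and P.K. Sarvepalli, ``Nonbinary
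stabilizer codes over finite fields,'' {\em IEEE Trans. Inform. Theory},
vol.~52, pp. 4892--4914, 2006.

\bibitem{nadella}
S.~Nadella and A.~Klappenecker, ``Stabilizer codes over Frobenius rings,'' in
{\em Proc. IEEE Int. Symp. Inform. Theory}, 2012.

\bibitem{glp}
H.~Gluesing-Luerssen and T.~Pllaha, ``On quantum stabilizer codes derived from
local Frobenius rings,'' arXiv:1710.09884, 2017.

\bibitem{rossi}
M.~Rossi, M.~Huber, D.~Bru{\ss}, and C.~Macchiavello, ``Quantum hypergraph
states,'' {\em New J. Phys.}, vol.~15, 113022, 2013.

\bibitem{rains}
E.M. Rains, ``Quantum codes of minimum distance two,'' {\em IEEE Trans.
Inform. Theory}, vol.~45, pp. 266--271, 1999.

\end{thebibliography}

\end{document}
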